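# Compact quantum circuits from sparse one-way quantum computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many gates are needed to translate a one-way quantum computation (1WQC) into a circuit without ancillas. For a graph with $N$ vertices and $n$ outputs, known general translations use $O(nN)$ gates, even when the graph is sparse. We show that every graph with gflow and average degree at most $d\ge1$, measured in any of the three planes, gives an $n$-wire circuit with $\tilde O(Nn^{3/4}d^{1/4})$ gates. We then prove lower bounds for circuits that use each measurement angle once, with any number of ancillas. On graphs of degree three, gflow can force $\Omega(Nn^{0.26})$ gates, and Pauli flow can force $\Omega(Nn^{1-\epsilon})$. We also give examples and discuss open problems.

## I. Introduction

A one-way quantum computation (1WQC) processes information by measuring the qubits of a graph state one at a time [1]. The random outcomes can be corrected if the graph has *flow* [2], or satisfies the weaker *gflow* or *Pauli flow* conditions [3]. The computation is then an isometry onto its $n$ output qubits. We call a circuit for it *compact* if it has only $n$ wires.

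A graph with flow, $N$ vertices and $m$ edges has a compact circuit with $O(N+m)$ gates [2]. Dias da Silva and Galvão [4] recovered this translation from circuit identities and extended it to some graphs with gflow. They asked for a complete translation, for one that covers all three measurement planes, and for a study of the resulting complexity.

The first two questions have been answered. Graphs with gflow in the $XY$ plane were treated in [5–7], and all three planes by Backens *et al.* [8]. Simmons [9] covered Pauli flow, and Kissinger and van de Wetering [10] extended this to ZX-flow. The last two works write the computation as a Clifford isometry followed by at most $N$ Pauli rotations, which takes $O(nN)$ gates. We know of no better general bound, apart from the logarithmic savings offered by methods such as [11]. Thus a graph of bounded degree costs $O(1)$ gates per vertex if it has flow, and possibly about $n$ otherwise.

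Is this loss necessary? Put $d=1+m/N$, and let $\tilde O$ hide powers of $\log n$. We call a circuit *single-use* if each measurement angle enters just one gate, as it does in the translations above. We prove the following.

**Result 1.** *Every 1WQC with gflow, with measurements in the $XY$, $XZ$ and $YZ$ planes, has a compact single-use circuit with*
$$\tilde O\big(N\,n^{3/4}d^{1/4}\big) \tag{1}$$
*gates, each a Clifford gate or a $Z$ rotation. The circuit is exact and can be found in expected polynomial time.*

**Result 2.** *Allow single-use circuits to have arbitrary two-qubit gates and any number of ancillas. There are graphs of maximum degree three, with $n$ inputs and $n$ outputs for arbitrarily large $n$, of each of the following kinds:*

*(a) graphs with gflow in the $XY$ plane that need $\Omega(Nn^{0.26})$ gates;*

*(b) for any fixed $\epsilon>0$, graphs with Pauli flow that need $\Omega(Nn^{1-\epsilon})$ gates.*

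Result 1 saves a power of $n$ whenever $d\le n^{1-\Omega(1)}$. Result 2 shows that the linear gate count available for flow cannot be reached for gflow, and that no power of $n$ can be saved for Pauli flow. On graphs of bounded degree, the worst-case number of gates per vertex is therefore:

| Condition | Earlier upper bound | This paper |
|---|---|---|
| flow | $O(1)$ | |
| gflow | $O(n)$ | $\tilde O(n^{3/4})$ and $\Omega(n^{0.26})$ |
| Pauli flow | $O(n)$ | $\Omega(n^{1-\epsilon})$ |

The upper bound builds on the block Krylov factorization of a sparse inverse by Eberly *et al.* [12], which we adapt to $\mathbb F_2$ and to a circuit with no free wires. The lower bounds use fast matrix multiplication to produce many copies of one linear map cheaply. Kretschmer [13] noted this effect for Clifford operations applied in parallel. We show that a graph can exploit it for copies applied in sequence, while a single-use circuit cannot.

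Section II recalls the model, and Sect. III gives a translation that handles one vertex at a time. In Sect. IV we shorten the resulting circuits, prove Result 1 and give two examples. Result 2 is proved in Sect. V. Sections VI and VII contain open problems and conclusions, and the Appendix proves the algebraic tools.

## II. 1WQC review

Let $G$ be a graph with input set $I$ and output set $O$, where $|O|=n$. The non-input qubits start in $|+\rangle$, and a $CZ$ gate is applied along each edge. Each vertex $v\notin O$ is then measured at an angle $\theta=\theta_v$. The desired outcome is the bra $\phi(0)\langle0|+\phi(1)\langle1|$, where $(\phi(0),\phi(1))$ is
$$\tfrac1{\sqrt2}(1,e^{-i\theta}),\qquad(\cos\tfrac\theta2,\sin\tfrac\theta2),\qquad(\cos\tfrac\theta2,-i\sin\tfrac\theta2)$$
in the planes $XY$, $XZ$ and $YZ$, respectively. We write $U(\theta)$ for the normalized map obtained when all outcomes are the desired ones. Global phases are ignored.

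Let $\mathrm{Odd}(g)$ be the set of vertices with an odd number of neighbors in $g$. A *gflow* [3, 8] consists of a partial order $\prec$ and a correcting set $g(v)$ for each measured vertex, such that:

- (G1) $g(v)$ contains no input.
- (G2) Every $w\ne v$ in $g(v)\cup\mathrm{Odd}(g(v))$ satisfies $v\prec w$.
- (G3) Of the two sets $g(v)$ and $\mathrm{Odd}(g(v))$, the vertex $v$ lies only in the second for the $XY$ plane, in both for $XZ$, and only in the first for $YZ$.

A gflow can be found in polynomial time when one exists [8]. We need Pauli flow only for graphs in which each measured vertex is either measured in the $XY$ plane or always measured in the $X$ basis. Its conditions are then those of the $XY$ plane, except that an $X$-measured vertex may belong to any correcting set, regardless of the order [3, 9].

Our circuits consist of one- and two-qubit unitaries on arbitrary wires, and must implement $U(\theta)$ for all $\theta$. Wires that carry no input start in $|0\rangle$, and wires that carry no output end in $|0\rangle$. In a single-use circuit each angle enters at most one gate, which acts on one qubit and depends on no other angle. All other gates are fixed. A similar model is studied in [14].

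## III. Step-by-step circuit translation of 1WQC

Fix a gflow. Number the vertices $1,\dots,N$, with the measured ones first and in an order compatible with $\prec$. We identify sets of vertices with vectors over $\mathbb F_2$, padding with zeros where needed. Let $a_v$ be the set of neighbors of $v$.

For $0\le t<N$, let $B_t$ be the matrix whose rows are the unit vectors $e_i$ ($i\in I$) and the vectors $a_u$ ($u\le t$), restricted to the vertices after $t$. Let $S_t$ be its row space.

At *time* $t$ we have applied the $CZ$ gates that touch $1,\dots,t$ and have projected these vertices. Expand the remaining state in the basis $|z\rangle_X=Z^z|+\cdots+\rangle$. Up to a constant factor, the step that handles $v=t+1$ is
$$|z\rangle_X\mapsto\sum_{x=0,1}\phi(x)(-1)^{xz_v}\,|\bar z+x\bar a_v\rangle_X, \tag{2}$$
where a bar restricts a vector to the vertices after $v$. By induction, the state at time $t$ is supported on $z\in S_t$.

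The map (2) is an isometry on the span of these states. Indeed, the overlap of the images of $z,z'\in S_t$ is
$$[\bar z=\bar z']\big(|\phi(0)|^2+(-1)^{z_v+z'_v}|\phi(1)|^2\big)+[\bar z+\bar z'=\bar a_v]\big((-1)^{z_v}\phi(0)^*\phi(1)+(-1)^{z'_v}\phi(1)^*\phi(0)\big),$$
where a square bracket is $1$ if its condition holds and $0$ otherwise. By (G1) and (G2), $g(v)$ is supported after $t$ and is orthogonal to $z+z'$. We now use (G3). In the $XY$ plane the second bracket is zero, and the first term is $[z=z']$. In the other planes $\bar z=\bar z'$ forces $z=z'$. The second bracket forces $z_v\ne z_v'$ for $XZ$ and $z_v=z'_v$ for $YZ$, and in both cases its coefficient vanishes.

It follows that each step raises $\dim S_t$ by zero or one, and that $\dim S_t\le n$ for all $t$. A bound of this kind on the cuts of a gflow order appears in [15].

We now choose coordinates on $S_t$. Call a vertex $o$ a *pivot* at time $t$ if some vector of $S_t$ has its first nonzero entry at $o$. Let $J_t$ be the set of pivots, so that $|J_t|=\dim S_t$ and $J_0=I$. Restricting such a vector shows that a pivot remains a pivot until it is measured. Hence each step creates at most two new pivots.

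For each non-pivot $o>t$ there is a unique vector $\alpha^t_o$, orthogonal to $S_t$, that equals $e_o$ plus a sum of vectors $e_w$ with $w\in J_t$ and $w<o$.

The circuit keeps one wire for each pivot $o$. This wire holds the bit $y_o=\alpha_o\cdot z$ in the computational basis, and there are two possibilities:

- The pivot is *settled* if $\alpha_o=e_o$.
- It is *pending* if $\alpha_o=\alpha_o^{t_o}$, where $t_o$ is the last time at which $o$ was not a pivot.

The bits $y_o$ are related to the pivot entries of $z$ by a unit triangular matrix, so they are coordinates on $S_t$. We begin with a Hadamard gate on each input, after which all pivots are settled. New pivots start out pending. This choice is what makes a step cheap.

Consider the step for $v=t+1$, and put $s=z_v$. If $v$ is a pivot, its wire holds $s$. Otherwise $s=0$. First use $CX$ gates to add $\alpha_o(v)s$ to every other wire, which then holds $\alpha_o\cdot\bar z$. For a new pivot $o$ we have $\alpha_o\cdot z=0$, and so $\alpha_o\cdot\bar z=\alpha_o(v)s$. The rest of the step therefore reads
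$$|s,y\rangle\mapsto\sum_x\phi(x)(-1)^{xs}\,|y+x\rho,\ s\beta+x\gamma\rangle. \tag{3}$$
Here $\rho_o=\alpha_o\cdot\bar a_v$ for the old pivots, while $\beta_o=\alpha_o(v)$ and $\gamma_o=\alpha_o\cdot\bar a_v$ for the new ones. The linear map from $(s,y,x)$ to the new coordinates is onto. There are three cases.

1. *The dimension grows.* The linear map is then bijective. Prepare an unused wire in $\sum_x\phi(x)|x\rangle$, apply a $CZ$ between it and $s$, and add $x\rho$ to $y$. Finish with an invertible linear map on at most two wires.
2. *The dimension is unchanged, $v$ is a pivot and $\beta=0$.* Then $\gamma=1$. Unitarity for all $\theta$ requires the $XY$ plane. The step is a Hadamard gate and a $Z$ rotation on $s$, followed by the addition of $x\rho$.
3. *Otherwise* the step is $\phi(0)+\phi(1)Q$, with $Q=X^\rho$ if $v$ is not a pivot and $Q=X^\rho X_s^\gamma Z_s$ if it is. Being unitary for all $\theta$, it is a rotation by $\theta$ about a Pauli operator of weight at most $|\rho|+1$.

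In each case one $Z$ rotation and $O(1+|\rho|)$ Clifford gates suffice. A settled pivot has $\alpha_o(v)=0$, and has $\rho_o=1$ only if it is a neighbor of $v$. Thus the whole step takes
$$O(1+\deg v+\text{number of pending pivots}) \tag{4}$$
gates, and never more than $O(n)$.

At time $N-n$ we settle all pivots and compute the non-pivot entries of $z$ into the unused wires. We then apply a Hadamard gate to each wire, apply the $CZ$ gates between outputs, and put the wires in order. Done directly, this takes $O(n^2)$ gates. We have recovered the bound $O(nN)$.

## IV. Shortening the circuits

By Eq. (4), a step on a sparse graph is cheap as long as few pivots are pending. Settling one pivot may cost $n$ gates, but we will see that many can be settled together for much less. Postponing updates in this way is familiar from dynamic matrix algorithms [16].

### A. Four rules for binary matrices

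Assume that $n$ is larger than a suitable constant. All matrices in this section are binary, with $O(n)$ rows and columns.

Define the *cost* $c(X)$ as the least number with the following property. For every submatrix $X'$ with at most $n/4$ rows and columns, an $n$-wire Clifford circuit with at most $c(X)$ gates applies the phase $(-1)^{y^TX'z}$ to two disjoint registers $y$ and $z$. The circuit may borrow the other wires, but must restore them whatever their state.

The addition $y\mapsto y+Xz$, between disjoint registers of any size, then takes $O(c(X))$ gates. To see this, split $X$ into $O(1)$ blocks and conjugate each phase by Hadamard gates on $y$. These are needed only on wires with a nonzero row, and the phase circuit must touch each such wire anyway.

Put $q=\lceil n/2\rceil$, and write $P(u)=X^{u'}Z^{u''}$ for $u=(u',u'')\in\mathbb F_2^{2q}$. A $q$-qubit Clifford circuit *has matrix* $W$ if it conjugates each $P(u)$ to a multiple of $P(Wu)$. We use four rules, which are proved in the Appendix.

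- **(R1)** The cost is at most the number of nonzero entries. It does not grow under transposition, permutation, padding with zeros or taking submatrices. Moreover, $c(X+Y)\le c(X)+c(Y)$ and $c(XY)=O(c(X)+c(Y))$.
- **(R2)** A Toeplitz or Hankel matrix has cost $\tilde O(n)$.
- **(R3)** If $q$-qubit Clifford circuits with $\sigma$ gates in total have matrices $W_1,W_2,\dots$, then $\sum_{j\ge0}W_1\cdots W_jE_j$ has cost $O\big(n+\sigma+\sum_jc(E_j)\big)$.
- **(R4)** If $A$ is invertible, with at most $n$ rows and at most $\mu$ nonzero entries, then $c(A^{-1})=\tilde O(n\sqrt{n+\mu})$.

The corresponding circuits can be found in expected polynomial time. Only (R4) is used directly below, together with (R1). The other two rules serve to prove it.

### B. Circuits from graphs with gflow

We first bound the cost of the vectors $\alpha^\tau_w$. For an interval of vertices $(\tau,h]$, let $\mu$ be the sum of $1+\deg w$ over the interval. This bounds the number of nonzero entries in the corresponding columns of $B_\tau$.

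Let $J'$ be the set of pivots at time $\tau$ in the interval, and let $D$ be any set of $O(n)$ non-pivots in it. Choose rows $R$ such that $A=B_\tau[R,J']$ is invertible. The entries on $J'$ of the vectors $\alpha_w^\tau$, $w\in D$, are the columns of $A^{-1}B_\tau[R,D]$. The second factor has at most $\min(\mu,O(n^2))=O(n\sqrt\mu)$ nonzero entries. By (R1) and (R4), the matrix with columns $\alpha_w^\tau$, restricted to the rows $J'\cup D$, has cost
$$\tilde O(n\sqrt{n+\mu}). \tag{5}$$

Now let $\Gamma$ be the set of all pending pivots $o\le h$ at time $t$, and put $k=|\Gamma|$. Suppose that none of them was a pivot at some time $\tau$ with $t-\ell\le\tau\le t$. In particular, $k\le2\ell$. We claim that $\Gamma$ can be settled with
$$O(k\ell)\ \text{ gates if }\ell\ge n,\qquad O(k\ell)+\tilde O(n\sqrt{n+\mu})\ \text{ gates if }\ell<n. \tag{6}$$

The wire of $o\in\Gamma$ holds $z_o$ plus the terms $\alpha_o(w)z_w$ for pivots $w<o$. Each such $w$ is either settled or in $\Gamma$. We remove the settled terms by one addition between registers. We then remove the other terms, in increasing order of $o$, with at most $k^2$ gates.

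The addition takes at most $kn$ gates, which proves the first case. For the second, let $D$ consist of the vertices up to $h$ that became pivots during $(\tau,t]$, so that $|D|\le2\ell$. Since $t_o\ge\tau$, the vector $\alpha_o$ is orthogonal to $S_\tau$ and is supported on $J'\cup D$. Hence
$$\alpha_o=\sum_{w\in D}\alpha_o(w)\,\alpha_w^\tau,$$
because the difference of the two sides is orthogonal to $S_\tau$ and supported on its pivots. The matrix of the $\alpha_o$ is thus the product of a matrix of cost (5) and a $|D|\times k$ matrix. Rule (R1) gives the claim.

It remains to decide when to settle. If $d\ge n/16$ or $n$ is bounded, Sect. III already gives Eq. (1). Otherwise put
$$b=\lfloor n^{3/4}d^{1/4}\rfloor\le n/2$$
and use the following schedule:

> On reaching time $t\ge1$, run stages $j=0,1,2,\dots$ for as long as $2^jb$ divides $t$. Stage $j$ settles all pending pivots $o\le t+2^jn$.

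Consider stage $j$ at time $t$, and let $\tau$ be the last multiple of $2^{j+1}b$ before $t$. A pivot handled by this stage satisfies
$$o\le\tau+2^{j+1}b+2^jn\le\tau+2^{j+1}n.$$
Had it been a pivot at time $\tau$, it would already be settled. So Eq. (6) applies with $\ell=2^{j+1}b$ and $h=t+2^jn$.

We count the gates in three parts.

*Steps and the terms $k\ell$.* Let $L_o$ be the number of times at which $o$ is a pivot. Since $|J_t|\le n$, we have $\sum_oL_o\le nN$. Let $j_o\ge0$ be least with $2^{j_o}n\ge L_o$. Then
$$\sum_o2^{j_o}\le\sum_o(1+2L_o/n)\le3N.$$
Any run of stage $j_o$ that finds $o$ pending settles it. So $o$ is pending for at most $2^{j_o}b$ steps, and is never settled by a higher stage. It contributes $O(2^{j_o}b)$ in all to Eq. (4) and to the terms $k\ell$. These parts therefore total $O(m+Nb)$.

*The square-root terms.* Stage $j$ runs at most $N/(2^jb)$ times. Its interval $(\tau,h]$ lies within distance $2^jn$ of $t$, so each vertex belongs to $O(n/b)$ of its intervals. The sum of $n+\mu$ over its runs is thus $O(dnN/b)$. By the Cauchy–Schwarz inequality, these runs contribute
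$$\tilde O\left(n\sqrt{\frac N{2^jb}\cdot\frac{dnN}b}\right)=2^{-j/2}\,\tilde O\!\left(\frac{Nn^{3/2}d^{1/2}}b\right).$$
The sum over $j$ is $\tilde O(Nb)$.

*The end of the circuit.* Let $\tau$ be the last multiple of $2b$ up to $N-n$. Since $N\le\tau+2n$, no pivot was left pending at time $\tau$. We settle the remaining ones by Eq. (6) with $\ell=2b$. We compute the non-pivot entries by one addition, whose cost is given by Eq. (5) at time $N-n$. With the final gates, this takes $O(n+m+b^2)+\tilde O(n\sqrt{dN})$ gates, which is $\tilde O(Nb)$ because $d\le n\le N$.

Finally, $m\le dN=O(Nb)$. The whole circuit has $\tilde O(Nb)$ gates, and Result 1 is proved.

### C. Examples

#### 1. First example

Join $n$ inputs to $n$ outputs according to an invertible matrix $A$ with $\mu$ nonzero entries, whose rows label the outputs. This graph has gflow, with correcting sets given by the rows of $A^{-1}$. At zero angles it implements $|x\rangle\mapsto|Ax\rangle$ followed by Hadamard gates.

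Result 1 therefore implements $A$ on $n$ wires with $\tilde O(n^{3/2}\mu^{1/4})$ Clifford gates. For $\mu=O(n)$ this is $\tilde O(n^{7/4})$, against $O(n^2/\log n)$ for general synthesis [11].

#### 2. Second example

Rule (R4) also applies outside the one-way model. Take a CSS code on $n$ qubits whose check matrices $H_X$ and $H_Z$ have independent rows and $O(n)$ nonzero entries. Choose columns $J_X$ on which $H_X$ is invertible. No nonzero combination of $Z$ checks is supported on $J_X$, so $H_Z$ is invertible on some disjoint set of columns $J_Z$. The remaining wires $L$ carry the logical input.

The standard encoder [17] has three steps:

1. Add $H_Z[:,J_Z]^{-1}H_Z[:,L]\,x_L$ to the wires $J_Z$.
2. Apply Hadamard gates to the wires $J_X$.
3. Add $(H_X[:,J_X]^{-1}H_X[:,J_Z\cup L])^Tx_{J_X}$ to the wires $J_Z\cup L$.

By (R1) and (R4), *every* CSS low-density parity-check code thus has an encoder with $\tilde O(n^{3/2})$ gates and no ancillas. Nearly linear encoders are known for a specially constructed family of good codes [18].

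## V. Lower bounds

Gate teleportation can reduce the quantum cost of a Clifford operation, leaving its corrections to a classical computer [19]. A unitary circuit has no such help. We first show that it must pay for each use of a generic linear map, and then build sparse graphs that use one map many times.

### A. Layered computations

Let $M$ be a binary $r\times r$ matrix. Call a family of unitaries *$M$-layered* if it has the form
$$V(\theta)=R_k\cdots R_1V(0),\qquad R_i=\prod_{j=1}^re^{i\theta_{ij}P_{ij}/2},\qquad k\ge2,$$
where the $P_{ij}$ are Hermitian Pauli operators, and $P_{i+1,j'}$ anticommutes with $P_{ij}$ exactly when $M_{j'j}=1$.

We show that *for every large $r$ there is an invertible $M$ such that every single-use circuit for an $M$-layered family has*
$$\Omega(kr^2/\log r) \tag{7}$$
*gates.* We look for $M$ among the invertible matrices whose first row and first column consist of ones. Taking the Schur complement of the first entry shows that there are $|GL_{r-1}(\mathbb F_2)|\ge2^{(r-1)^2-2}$ of these.

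Consider a single-use circuit, and let $G_a(\theta)$ be the gate that contains the angle $a=(i,j)$. Conjugate $G_a(\theta)G_a(0)^{-1}$ by all later gates, taken at zero angles, and call the result $\tilde G_a(\theta)$. The circuit equals its zero-angle version followed by the operators $\tilde G_a(\theta_a)$, in the order of their gates.

Let $\mathcal H$ be the subspace in which all non-output wires are $|0\rangle$. Varying one angle alone shows that $\tilde G_a(\theta)$ preserves $\mathcal H$ and acts there as $e^{i\theta P_a/2}$, up to a phase.

Rotations by $\pi/2$ about anticommuting Pauli operators do not commute, even up to a phase. So gate $(i,j)$ precedes gate $(i+1,j')$ whenever $M_{j'j}=1$. Because of the first row and column of $M$, all gates of layer $i$ precede all gates of layers $i+2$ and beyond.

Define *segment* $i$ as the stretch of the circuit from the first to the last gate of layers $i$ and $i+1$. Segments $1,4,7,\dots$ are disjoint. It suffices to find an $M$ for which every segment, in every such circuit, has $\Omega(r^2/\log r)$ gates.

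Suppose a segment has at most $s$ gates, where $2r\le s\le r^2$. It touches at most $2s$ wires. The group commutator of $\tilde G_{ij}(\pi)$ and $\tilde G_{i+1,j'}(\pi)$ acts on $\mathcal H$ as the scalar $(-1)^{M_{j'j}}$.

Undo the conjugation by the gates after the segment. The commutator becomes an operator $K_{j'j}$ on the touched wires, which is a product of $O(s)$ gates of the segment and their inverses. Take a nonzero vector of the correspondingly transformed $\mathcal H$, expand it in a basis of the untouched wires, and normalize a nonzero component. This gives a state $\psi$ of at most $2s$ qubits with
$$K_{j'j}\psi=(-1)^{M_{j'j}}\psi\qquad\text{for all }j,j'.$$

Describe the segment by its wiring, the positions of its $2r$ marked gates, its gates at zero angles, and the marked gates at angle $\pi$. Round each gate to a unitary in a fixed net of accuracy $r^{-5}$. There are $2^{O(s\log r)}$ such descriptions, and each determines unitaries $K'_{j'j}$ within $O(r^{-3})$ of $K_{j'j}$.

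Given a description, perform in turn the $r^2$ measurements with Kraus operators $(1\pm K'_{j'j})/2$. The operator for each correct outcome is a contraction that moves $\psi$ by $O(r^{-3})$. For large $r$, the outcomes on $\psi$ therefore spell out $M$ with probability at least $1/2$.

The elements of a measurement on $2s$ qubits have total trace $4^s$, so at most $2\cdot4^s$ outcomes can each occur with probability $1/2$ on some state. This is the dimension argument of [20]. Hence only $2^{O(s\log r)}$ matrices admit a segment with at most $s$ gates. For $s$ a small constant times $r^2/\log r$, some candidate $M$ admits none. This proves Eq. (7).

### B. Graphs with gflow

Take $M$ as above, and let $T$ be the $kr\times kr$ matrix that applies $M$ to block $i$ and writes the result in block $i+1$, for all $i<k$. Applying $T$ is a matrix product of shape $r\times r$ times $r\times(k-1)$.

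An XOR circuit for $T$ with $\sigma$ nodes can be written as
$$T=DL^{-1}E.$$
The node values $u$ satisfy $Lu=Ex$, with $L$ unit lower triangular, and $D$ reads off the outputs. By inserting copy nodes we can arrange that each node sums at most two values and is used at most twice, and that each input is used at most once. Each output is read from at most one node. This changes $\sigma$ to $O(\sigma+kr)$.

Build a graph as follows:

- For each node $h$ take vertices $\lambda_h$ and $u_h$. Join $\lambda_h$ to $u_{h'}$ when $L_{hh'}=1$.
- For each index $a=(i,j)$ take a path $p_a-y_a-v_a-x_a-q_a$.
- Join $x_a$ to $\lambda_h$ when $E_{ha}=1$, and $y_a$ to $u_h$ when $D_{ah}=1$.

The maximum degree is three. The inputs are the $\lambda_h$ and $p_a$, and the outputs are the $u_h$ and $q_a$. Thus $n=\sigma+kr$ and $N\le5n$. All measurements are in the $XY$ plane.

Write $u[w]$ for the set of vertices $u_h$ with $w_h=1$, and similarly for other letters. Define
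$$g(\lambda_h)=u[L^{-1}e_h],\qquad g(p_a)=\{y_a\},\qquad g(y_a)=\{v_a\},\qquad g(x_a)=\{q_a\},$$
$$g(v_a)=\{x_a\}\cup u[L^{-1}Ee_a]\cup v[Te_a]\cup q[Te_a].$$
The odd neighborhood of $g(\lambda_h)$ consists of $\lambda_h$ and some $y$ vertices. In the odd neighborhood of $g(v_a)$, the contributions to the $\lambda$, $y$ and $x$ vertices cancel in pairs, leaving $\{v_a,q_a\}$. So $g$ is a gflow for the following order: the inputs, the $y$ vertices, the $v$ vertices layer by layer, the $x$ vertices, and the outputs.

Set all angles to zero except those of the $v_a$. The graph-state stabilizer belonging to $g(v_a)$ acts as $Z$ on $v_a$, as $X$ on $x_a$ and on some $v$ vertices of the next layer, and as
$$P_a=\pm Z_{q_a}\,X^{q[Te_a]}\,X^{u[L^{-1}Ee_a]}$$
on the outputs. The bra at $v_a$ is $\langle+|e^{i\theta_aZ/2}$. If the angles of the next layer are zero, the stabilizer turns this rotation into $e^{i\theta_aP_a/2}$, since each factor $X$ on a measured vertex is absorbed by $\langle+|$. This is the extraction argument of [9].

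Removing the angles in this way, from the last layer to the first, puts $U(\theta)$ in layered form. The operators $P_a$ and $P_{a'}$ anticommute exactly when $T_{a'a}+T_{aa'}=1$. So the family is $M$-layered.

Take $k=r$. Over any field, $r\times r$ matrices can be multiplied by a bilinear algorithm with $O(r^{2.376})$ operations [21]. Fixing one factor gives an XOR circuit, so $n=O(r^{2.376})$. By Eq. (7), a single-use circuit needs $\Omega(r^3/\log r)$ gates. Since $3/2.376>1.26$ and $N\le5n$, this proves Result 2(a).

### C. Graphs with Pauli flow

Now build $T=DL^{-1}E$ from $M^{-T}$ instead of $M$, and contract each path to a single vertex $v_a$. Layer $1$ is the input and layer $k$ is the output, so $n=r$. The $\lambda$ and $u$ vertices are measured in the $X$ basis, and the other measurements are in the $XY$ plane. The maximum degree is again three.

Order the $\lambda$ and $u$ vertices first, and then the layers. The sets $u[L^{-1}e_h]$ and $\lambda[L^{-T}e_h]$ correct $\lambda_h$ and $u_h$, respectively. To correct $v_{ij}$, let $w$ be the vector $Me_j$ placed in layer $i+1$, and use
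$$v[w]\cup u[L^{-1}Ew]\cup\lambda[L^{-T}D^Tw].$$
Its odd neighborhood is $v[T^Tw+Tw]$, which consists of $v_{ij}$ and vertices of layer $i+2$. This is a Pauli flow.

In the computational basis, the graph state has phase $(-1)^{\lambda^T(Lu+Ev)+v^TDu}$. Summing over $\lambda$ and $u$ leaves $(-1)^{v^TTv}$. Hence $U(\theta)$ alternates $k-1$ layers of $Z$ rotations with the Clifford unitary
$$C=2^{-r/2}\sum_{x,y}(-1)^{y^TM^{-T}x}|y\rangle\langle x|.$$
Since $CZ_jC^{-1}=X^{Me_j}$, this family is $M$-layered.

For every $\epsilon>0$ there are arbitrarily large $r$, each with a suitable large $k$, for which $T$ has an XOR circuit of size $O(kr^{1+\epsilon/2})$. This is the rectangular matrix multiplication bound of Lotti and Romani [22], which we derive over $\mathbb F_2$ in the Appendix. Then $N=O(kr^{1+\epsilon/2})$, and Eq. (7) gives $\Omega(Nn^{1-\epsilon})$ gates. This proves Result 2(b).

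## VI. Open problems

For graphs with gflow and bounded degree, the exponent of the cost per vertex lies between $0.26$ and $3/4$. We have not determined it.

There are two reasons to single out the value $1/2$. First, our lower bound holds for every exponent below $3/\omega-1$, where $\omega$ is the exponent of matrix multiplication over $\mathbb F_2$. This is $1/2$ if $\omega=2$. Second, tracking Pauli operators through a Clifford circuit for our first example gives an XOR circuit of comparable size for $A^{-1}$. A Clifford construction with exponent below $1/2$ would therefore beat the size $\tilde O(n^{3/2})$ that follows from [12], which is the best we know for sparse inverses.

We have measured circuits against the size of the graph. Ref. [4] measures them against the *extended circuit*, which also contains a gate for every correction. Our results do not decide whether a compact circuit can always match that larger count.

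Result 2 relies on each angle being used once. It would be interesting to allow a bounded number of uses. Result 1 is asymptotic, hides several logarithmic factors and allows gates between any two wires. Circuit depth and restricted connectivity remain to be studied.

## VII. Conclusion

We have given a translation of every 1WQC with gflow into a compact circuit with $\tilde O(Nn^{3/4}d^{1/4})$ gates. On sparse graphs this improves the general bound $O(nN)$ by a power of $n$. The translation postpones changes of coordinates and performs them in batches, using the other wires of the circuit as borrowed workspace.

We have also shown that a polynomial overhead is unavoidable for single-use circuits, and that for Pauli flow the known overhead is essentially optimal. Flow, gflow and Pauli flow thus lead to three different worst-case circuit sizes, already on graphs of degree three.

## Appendix

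Letters introduced in each part of this Appendix are local to it.

### 1. Rules (R1)–(R3)

Only the product rule in (R1) needs proof. Split the inner index of $XY$ into $O(1)$ groups of size at most $n/4$. For each group, borrow a third register $u$, and let $X'$ and $Y'$ be the relevant blocks. Apply the phase $(-1)^{y^TX'u}$, add $Y'z$ to $u$, apply the phase again, and undo the addition. The net effect is $(-1)^{y^TX'Y'z}$. This use of borrowed registers follows [23].

For (R2), a $p\times p$ Toeplitz or Hankel matrix has an XOR circuit with $O(p\log^2p)$ nodes, by fast polynomial multiplication [24]. Choose $p=\Theta(n/\log^2n)$ so that there are at most $n/2$ nodes, and cut the given matrix into $O(\log^4n)$ blocks of this size.

Write the selected part of a block as $DL^{-1}E$, as in Sect. V B, and borrow one wire per node. Running the XOR circuit with $CX$ gates maps the borrowed register $u$ to $L^{-1}(u+Ez)$. Apply $(-1)^{y^TDu}$ and run the circuit backwards. Repeat this with the gates from $z$ omitted. The terms in $u$ cancel, leaving $(-1)^{y^TDL^{-1}Ez}$ at a cost of $O(n)$ gates per block.

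For (R3), let $\Omega$ exchange the two halves of $\mathbb F_2^{2q}$, so that $P(u)$ and $P(v)$ anticommute exactly when $u^T\Omega v=1$. Let $K$ be the sum in the rule, with last index $J$. Besides $y$ and $z$ there is room for a borrowed register of $q$ wires, which we call the bus.

Let $C_j$ be the circuit with matrix $W_j$, acting on the bus. Let $\Lambda_j$ apply $P(E_jz)$ to the bus, where $z$ is padded with zeros outside the selected columns. This is one addition and one phase, and takes $O(c(E_j))$ gates. Then
$$\mathcal K=\Lambda_0C_1\Lambda_1\cdots C_J\Lambda_J\,(C_1\cdots C_J)^{-1}$$
applies $P(Kz)$ to the bus, up to a phase that depends on $z$.

Let $\mathcal L$ apply $P(\Omega e_i)$ to the bus, controlled by the wire $y_i$, for each selected row $i$. This takes at most $n$ gates. The commutator $\mathcal K\mathcal L\mathcal K^{-1}\mathcal L^{-1}$ is $(-1)^{y^TKz}$ and leaves the bus unchanged. Generating a phase by a commutator on a bus is the idea of [25].

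### 2. Rule (R4)

Pad $A$ with an identity block to size $\nu=2q$, and let $\mu$ now be its exact number of nonzero entries. Then $\nu\le\mu\le\nu^2$, and we must show that $c(A^{-1})=\tilde O(n\sqrt\mu)$.

With free workspace, such a bound follows from the factorization of an inverse into two Krylov matrices and a structured matrix [12]. Here there is no room to iterate $A$ on a vector of $n$ bits. Instead we iterate a Clifford circuit, whose matrix has size $\nu$ although it occupies only $q$ wires.

*Reduction to a Clifford circuit.* Let $a_1,\dots,a_\nu$ be the columns of $A$, and define
$$T_iv=v+(a_i^T\Omega v)\,a_i.$$
This involution is the matrix of a rotation by $\pi/2$ about the Hermitian multiple of $P(a_i)$, which takes $O(|a_i|)$ gates. So $W=T_\nu\cdots T_1$ is the matrix of a circuit with $O(\mu)$ gates. So is $W^T=\Omega W^{-1}\Omega$, since $\Omega$ is the matrix of a layer of Hadamard gates.

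Telescoping, as one does for Coxeter elements, gives
$$1+W=AC,\qquad(Cv)_i=a_i^T\Omega\,T_{i-1}\cdots T_1v.$$
If $Cv=0$, induction on $i$ shows that every $T_i$ fixes $v$ and that $a_i^T\Omega v=0$. The $a_i$ form a basis, so $v=0$. Hence $C$ and $1+W$ are invertible, and
$$A^{-1}=CX,\qquad X=(1+W)^{-1}.$$
Moreover, $\Omega C^T=\sum_iT_1\cdots T_{i-1}a_ie_i^T$, so (R3) gives $c(C)=O(\mu)$. It remains to bound $c(X)$.

*Removing repeated invariant factors.* Put
$$r=\lceil\sqrt\mu\rceil,\qquad t=\lceil\nu/r\rceil,\qquad s=3(r+3).$$
Then $st=O(n)$, and both $t\mu$ and $sn$ are $O(n\sqrt\mu)$.

List the invariant factors of $W$ in order of decreasing degree. Let $f$ be the $(r+1)$-th, or $1$ if there is none, and put $F=f(W)$. Then $\deg f<t$. Since $1+W$ is invertible, $f(1)=1$, and so $1+f=(1+x)p$ for a polynomial $p$. Thus
$$X=p(W)+FX. \tag{A1}$$
By (R3), both $F$ and $p(W)$ have cost $O(t\mu)$.

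Under right multiplication by $W$, the row space of $F$ is a direct sum of at most $r$ cyclic subspaces. For a nonzero row vector $\psi$ in it, let $e(\psi)$ be the dimension of the span of $\psi,\psi W,\dots,\psi W^{t-1}$. At most $2^{(r+1)e}$ vectors have $e(\psi)=e$. For $e<t$, this is because there are $2^e$ possible minimal polynomials, and each annihilates at most $2^{re}$ vectors. For $e=t$ it follows from $\nu\le rt$.

*A cheap Krylov matrix.* We use the construction of small-bias distributions from codes [26]. Let $H$ be a uniformly random $\nu\times12\nu$ Toeplitz matrix. For each $\psi\ne0$ the vector $\psi H$ is uniform. By Hoeffding's inequality and a union bound, all these vectors have relative weight in $[1/4,3/4]$, except with probability at most $2^{\nu+1}\exp(-3\nu/2)\le1/6$. Assume that they do.

Let each of the $s$ columns $b_i$ of a matrix $B$ be the sum of $t$ independent, uniformly chosen columns of $H$. Then $B$ is $H$ times a matrix with at most $st$ nonzero entries, so $c(B)=\tilde O(n)$. By (R3), the matrix
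$$K=[B,WB,\dots,W^{t-1}B]$$
has cost $\tilde O(t\mu)$.

For every $\psi\ne0$ we have $|\mathbb E(-1)^{\psi b_i}|\le2^{-t}$. Averaging over a subspace of dimension $e\le t$ shows that $b_i$ is orthogonal to it with probability at most
$$2^{-e}+(1-2^{-e})2^{-t}\le2^{-e}(2-2^{-e})\le(3/4)^e.$$
The probability that $\psi K=0$ for some nonzero $\psi$ in the row space of $F$ is therefore at most
$$\sum_{e\ge1}2^{(r+1)e}(3/4)^{se}\le\sum_{e\ge1}4^{-e}=1/3.$$
So $\operatorname{rank}FK=\operatorname{rank}F$ with probability at least $1/2$. We check this equality and repeat until it holds. This is the only use of randomness.

*The structured factor.* Scan the columns of $FK$ from left to right, keeping those that are independent of the earlier ones. If $FW^jb_i$ is discarded, so is $FW^{j+1}b_i$. The kept columns therefore form at most $s$ chains $Fb_i,FWb_i,\dots$.

List them chain by chain as $P=FK_1$, where $K_1$ consists of columns of $K$. They are a basis of the column space of $F$, which is invariant under $W$. Hence $WP=PZ_1$, where $Z_1$ differs from the downward shift matrix $Z$ only in the columns that end a chain.

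The same construction for $W^T$ gives a basis $Q=F^TK_2$ of the column space of $F^T$, with $W^TQ=QZ_2$. Since $FX=XF$, there is a square matrix $Y$ with
$$FX=PYQ^T=FK_1YK_2^TF. \tag{A2}$$
This matrix commutes with $W$, so $Z_1Y=YZ_2^T$. It follows that $\Delta=ZY+YZ^T$ has rank at most $2s$.

We finish with the displacement argument of [27]. Let $Y$ have size $\rho$, and set entries outside the index range to zero. Iterating $\Delta_{ij}=Y_{i-1,j}+Y_{i,j-1}$ gives
$$Y_{ij}=Y_{\rho,\,i+j-\rho}+\sum_{l\ge0}\Delta_{i+1+l,\,j-l}.$$
The first term is a Hankel matrix. Each rank-one summand $uv^T$ of $\Delta$ contributes $\sum_lu_{i+1+l}v_{j-l}$, which is a Hankel matrix times a Toeplitz matrix. Rules (R1) and (R2) give $c(Y)=\tilde O(sn)$.

By Eqs. (A1) and (A2), $c(X)=\tilde O(t\mu+sn)=\tilde O(n\sqrt\mu)$, which proves (R4). Every matrix above is computed by polynomial-time linear algebra.

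### 3. Rectangular products over $\mathbb F_2$

The tensor
$$\sum_{i=1}^q(x_0y_iz_i+x_iy_0z_i+x_iy_iz_0)$$
has border rank at most $q+2$ over every field [21]. Take $q$ even and form its $q$-th tensor power. Keep only the following variables:

- the $y$ variables with exactly one zero index, in an odd position;
- the $z$ variables with exactly one zero index, in an even position;
- the $x$ variables whose nonzero indices occupy exactly one pair of positions $\{2a-1,2a\}$.

What remains is a direct sum of $q/2$ matrix products, one for each $a$, of shape $q\times q$ times $q\times q^{q-2}$. Identifying their first factors gives one product of shape $q\times q$ times $q\times\kappa$, with $\kappa=q^{q-1}/2$. Its border rank is at most $(q+2)^q<15q\kappa$.

Over any field, the $h$-th tensor power then has rank $O(h^2)(15q\kappa)^h$ [28], which is at most $(16q\kappa)^h$ for some fixed $h$. Apply this algorithm recursively, with the first factor fixed. For $r=q^{hg}$ and $k=\kappa^{hg}$, with $g=1,2,\dots$, we obtain XOR circuits of size
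$$O\big((16q\kappa)^{hg}\big)=O\big(kr^{1+\log_q16}\big).$$
Choosing $q$ large gives the bound used in Sect. V C.
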